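# A short proof of the Fricain–Mashreghi–Rupam theorem on backward shift invariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fricain, Mashreghi and Rupam showed that, for suitable reproducing kernel Hilbert spaces $\mathcal H_1\subset\mathcal H_2$ on the disc, the backward shift invariant subspaces of $\mathcal H_1$ are the traces of those of $\mathcal H_2$. We give a proof of about one page. It uses no unitary dilation, spectral measure or functional model, and it does not use Smirnov's theorem. The invariant subspace of $\mathcal H_2$ is obtained as an explicit preimage.

## 1. The theorem and its history

Let $\mathcal H_1\subset\mathcal H_2$ be Hilbert spaces of analytic functions on the unit disc $\mathbb D$ with continuous point evaluations. Their norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. We write $M_\psi$ for multiplication by $\psi$ on $\mathcal H_2$, and $M_\psi^*$ for its adjoint **in $\mathcal H_2$**. The hypotheses are:

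- **(H1)** $M_z$ is a contraction on $\mathcal H_2$.
- **(H2)** $X=M_z^*$ maps $\mathcal H_1$ into itself, and $\|Xf\|_1\le\|f\|_1$ for $f\in\mathcal H_1$.
- **(H3)** $M_\varphi^*\mathcal H_2\subset\mathcal H_1$ for some outer function $\varphi\in H^\infty$.

We check below that (H1) makes $M_\psi$ bounded for every $\psi\in H^\infty$, so (H3) is meaningful. For $j=1,2$, let $\operatorname{Lat}_j$ be the set of $X$-invariant subspaces of $\mathcal H_j$ that are closed in $\|\cdot\|_j$.

**Theorem.** *Assume (H1)–(H3). A set $\mathcal E\subset\mathcal H_1$ belongs to $\operatorname{Lat}_1$ if and only if $\mathcal E=E\cap\mathcal H_1$ for some $E\in\operatorname{Lat}_2$. This $E$ is unique, namely*

$$E=\{f\in\mathcal H_2:\ M_\varphi^*f\in\mathcal E\}.\tag{1}$$

*In particular, $\mathcal E=\mathcal H_1$ if and only if $E=\mathcal H_2$.*

This is the main theorem of Fricain, Mashreghi and Rupam [4, Theorem 4.1], under the same hypotheses, with uniqueness and formula (1) added.

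### Known proofs

Sarason [9] proved the case where $\mathcal H_2=H^2$ and $\mathcal H_1$ is a non-extreme de Branges–Rovnyak space $\mathcal H(b)$.

The general proof in [4] takes $E$ to be the closure of $\mathcal E$ in $\mathcal H_2$. It rests on a density lemma: $M_\varphi^*V$ is dense in $V$ for every $V\in\operatorname{Lat}_1$. To obtain this, the authors pass to the minimal unitary dilation of $X|\mathcal H_1$. They show that its spectral measures are absolutely continuous, using Fatou's peak functions and the Sz.-Nagy–Foias calculus. They then derive an integral formula for $\langle M_\psi^*f,g\rangle_1$ and apply Smirnov's theorem to a spectral density.

Aleman and Malman [1] treated shift-invariant spaces $\mathcal H(B)\subset H^2$ of finite rank by means of a functional model. Chen, Gu and Luo [2, Theorem 2.12] treated row Schur functions $B$ of any rank with $\log(1-BB^*)\in L^1$. Their density lemma [2, Lemma 2.10] uses an operator-valued outer factorization, an isometric model of $\mathcal H(B)$, and again Smirnov's theorem.

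Operator theorists also know that intertwining maps whose products are outer functions of the operators induce isomorphisms of invariant subspace lattices. See the pseudosimilarity method of Kapustin and Lipin [7], and Gamal' [5, proof of Theorem 2.10]. To apply this principle here, one needs an $H^\infty$ calculus for $X|\mathcal H_1$ and the fact that outer functions give injective operators with dense range (compare [10, §III.3]). These are essentially the two main steps of [4].

### What is new

The contribution of this note is the proof. We define $E$ as the preimage (1), in place of a closure. Existence and uniqueness of $E$ then become a single cancellation rule, read once in each space:

$$f\in V\iff M_\varphi^*f\in V\qquad(V\in\operatorname{Lat}_j,\ f\in\mathcal H_j).$$

Both directions of this rule follow from the fact that a closed ball of $V$ is closed under pointwise limits. No representation of the inner product of $\mathcal H_1$ is needed. I know of no earlier proof of the theorem that avoids such a representation.

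Two devices are borrowed. The polynomial approximation in part (a) of the Lemma below is standard, and appears for $\mathcal H(B)$ in [2, Lemma 2.8]. Truncating the modulus of an outer function is classical. El-Fallah, Fricain, Kellay, Mashreghi and Ransford [3, Theorem 4.4] combined it with the norm formula of $\mathcal H(b)$ to construct polynomial approximants.

## 2. The proof

Besides the closed graph theorem, we use three textbook facts.

**(N)** *Von Neumann's inequality* [8]. If $T$ is a contraction on a Hilbert space and $p$ is a polynomial, then $\|p(T)\|\le\|p\|_\infty:=\sup_{\mathbb D}|p|$. The Appendix recalls a short proof without dilations.

**(F)** Every $\psi\in H^\infty$ is the pointwise limit on $\mathbb D$ of polynomials $p_n$ with $\|p_n\|_\infty\le\|\psi\|_\infty$, namely the Fejér means of its Taylor series.

**(W)** Let $V$ be a closed subspace of $\mathcal H_j$. If $f_n\in V$, $\|f_n\|_j\le C$, and $f_n$ converges pointwise to a function $f$, then $f\in V$, $\|f\|_j\le C$, and $f_n\to f$ weakly.

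To see (W), note that every subsequence has a further subsequence converging weakly to some $g\in V$ with $\|g\|_j\le C$. Evaluating at points gives $g=f$.

### The operators $M_\psi^*$

Let $\psi\in H^\infty$ and $h\in\mathcal H_2$, and take $p_n$ as in (F). By (H1) and (N), $\|p_nh\|_2\le\|\psi\|_\infty\|h\|_2$. By (W), $\psi h$ lies in $\mathcal H_2$ and obeys the same bound. So $M_\psi$ is bounded. Clearly $M_\psi^*M_\eta^*=M_{\psi\eta}^*$ for $\psi,\eta\in H^\infty$.

Let $k_\lambda$ be the reproducing kernel of $\mathcal H_2$ at $\lambda$. If a bounded sequence $(\psi_n)$ in $H^\infty$ converges pointwise to $\psi$, then $\psi_nk_\lambda\to\psi k_\lambda$ weakly, by (W). Hence, for $f\in\mathcal H_2$ and $\lambda\in\mathbb D$,

$$(M_{\psi_n}^*f)(\lambda)=\langle f,\psi_nk_\lambda\rangle_2\longrightarrow\langle f,\psi k_\lambda\rangle_2=(M_\psi^*f)(\lambda).\tag{2}$$

### Cancellation

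**Lemma.** *Assume (H1) and (H2). Let $j\in\{1,2\}$ and $V\in\operatorname{Lat}_j$.*

*(a) If $\psi\in H^\infty$ and $f\in V$, then $M_\psi^*f\in V$ and $\|M_\psi^*f\|_j\le\|\psi\|_\infty\|f\|_j$.*

*(b) If $\varphi\in H^\infty$ is outer and $f\in\mathcal H_j$, then $f\in V$ if and only if $M_\varphi^*f\in V$.*

*Proof.* (a) Take $p_n$ as in (F). Then $M_{p_n}^*=q_n(X)$, where the polynomial $q_n(z)=\overline{p_n(\bar z)}$ has the same supremum norm as $p_n$. Since $X$ is a contraction on $(V,\|\cdot\|_j)$, the functions $M_{p_n}^*f$ lie in $V$, and by (N) their norms are at most $\|\psi\|_\infty\|f\|_j$. They converge pointwise to $M_\psi^*f$ by (2). Apply (W).

(b) One direction is contained in (a). For the other, suppose that $M_\varphi^*f\in V$. By the definition of an outer function,

$$\varphi(z)=c\,\exp\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,w(\zeta)\,dm(\zeta),$$

where $|c|=1$, $w\in L^1(\mathbb T)$ is real, and $m$ is normalized arc length. Define $\varphi_n$ by the same formula with $w$ replaced by $w_n=\max(w,-n)$. The real part of the kernel is the Poisson kernel. Since $w_n\ge-n$, $w_n\ge w$, and $w_n\to w$ in $L^1$, we get

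$$|1/\varphi_n|\le e^n,\qquad|\varphi/\varphi_n|\le1,\qquad\varphi/\varphi_n\to1\ \text{ pointwise on }\mathbb D.$$

Put

$$f_n=M_{1/\varphi_n}^*\bigl(M_\varphi^*f\bigr)=M_{\varphi/\varphi_n}^*f.$$

The first expression and (a) give $f_n\in V$. The second expression and (a), applied to the whole space $\mathcal H_j$, give $\|f_n\|_j\le\|f\|_j$. By (2), $f_n\to f$ pointwise. So $f\in V$ by (W). ∎

### Proof of the Theorem

Norm convergence in either space implies pointwise convergence. Hence the inclusion $\mathcal H_1\to\mathcal H_2$ and the map $M_\varphi^*:\mathcal H_2\to\mathcal H_1$ given by (H3) have closed graphs, and so are continuous. Both commute with $X$. Under either map, therefore, the preimage of a closed invariant subspace is a closed invariant subspace.

Thus, if $E\in\operatorname{Lat}_2$, then $E\cap\mathcal H_1\in\operatorname{Lat}_1$.

Conversely, if $\mathcal E\in\operatorname{Lat}_1$, then (1) defines a subspace $E\in\operatorname{Lat}_2$. Part (b) of the Lemma with $j=1$ says exactly that $E\cap\mathcal H_1=\mathcal E$.

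For uniqueness, let $E\in\operatorname{Lat}_2$ be any subspace with $E\cap\mathcal H_1=\mathcal E$. For $f\in\mathcal H_2$, part (b) with $j=2$ and then (H3) give

$$f\in E\iff M_\varphi^*f\in E\iff M_\varphi^*f\in E\cap\mathcal H_1=\mathcal E.$$

This is (1). Since $\mathcal H_2\cap\mathcal H_1=\mathcal H_1$, uniqueness gives the last assertion. ∎

## 3. Two remarks on hypothesis (H2)

Neither remark is needed for the proof above.

**The inner product of $\mathcal H_1$ is inessential.** The Theorem remains true if $\mathcal H_1\subset\mathcal H_2$ is only a reflexive Banach space with continuous point evaluations, and (H2) is replaced by

$$X\mathcal H_1\subset\mathcal H_1,\qquad\|p(X)f\|_1\le C\|p\|_\infty\|f\|_1$$

for all polynomials $p$ and all $f\in\mathcal H_1$. Indeed, (W) uses only that bounded sequences have weakly convergent subsequences. The displayed bound replaces (N) in part (a) for $j=1$. The norm estimates in the Lemma acquire a factor $C$, and nothing else changes.

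**Boundedness of $X$ on $\mathcal H_1$ is not enough, even under (H3).** Take $\mathcal H_2=H^2$ and $\varphi=1-z$, so that $X$ is the usual backward shift and $M_\varphi^*=I-X$. The point $1$ lies in the spectrum of $X$ but is an eigenvalue of neither $X$ nor $X^*$. So $I-X$ is injective, and its range $R$ is a dense proper subspace of $H^2$. Choose $g\in H^2\setminus R$ and give $\mathcal H_1=R+\mathbb Cg$ the Hilbert norm

$$\|(I-X)h+cg\|_1^2=\|h\|_2^2+|c|^2.$$

Then $\mathcal H_1$ embeds continuously in $H^2$, and (H1) and (H3) hold. The identity

$$X\bigl((I-X)h+cg\bigr)=(I-X)(Xh-cg)+cg$$

shows that $X$ is bounded on $\mathcal H_1$ and leaves the proper closed subspace $R$ invariant. The only closed subspace of $H^2$ containing $R$ is $H^2$ itself, whose trace is $\mathcal H_1\ne R$. So the conclusion of the Theorem fails.

## Appendix: von Neumann's inequality without dilations

We recall the classical Poisson kernel argument, which goes back to Heinz [6]. Replacing $T$ by $rT$ and letting $r\uparrow1$, we may assume $\|T\|<1$. For $\zeta\in\mathbb T$ put $A_\zeta=(I-\bar\zeta T)^{-1}$ and

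$$P(\zeta)=A_\zeta+A_\zeta^*-I=A_\zeta^*(I-T^*T)A_\zeta\ge0.$$

Expanding $A_\zeta$ as a geometric series gives $\int pP\,dm=p(T)$ for every polynomial $p$. In particular $\int P\,dm=I$. Two applications of the Cauchy–Schwarz inequality yield

$$|\langle p(T)x,y\rangle|\le\|p\|_\infty\int\langle Px,x\rangle^{1/2}\langle Py,y\rangle^{1/2}\,dm\le\|p\|_\infty\|x\|\,\|y\|.\qquad∎$$
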